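\documentclass[12pt, notitlepage]{amsart}
\usepackage{latexsym, amsfonts, amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}

\title{Vanishing classes in the character table of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Navarro asked for the conjugacy classes of the symmetric group on which every irreducible character of degree divisible by a given prime $p$ vanishes. Morotti answered this for $p=2$ and $3$, and conjectured that for $p\ge 5$ these are exactly the classes of $p$-adic type. We prove her conjecture, and also determine the classes on which all these characters vanish modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Malle, Navarro and Olsson \cite{MNO} found, for each prime $p$, a conjugacy class of the symmetric group $S_N$ on which all irreducible characters of degree divisible by $p$ vanish. A class with this property is called \textit{$p$-vanishing}, and in 2010 Navarro asked for a description of all such classes (see \cite{KR}). Morotti \cite{Mor1, Mor2} gave the answer for $p=2$ and $p=3$. For larger primes she obtained partial results and formulated a conjecture, which was studied further by Kawsathon and Rodtes \cite{KR}. In this paper we prove Morotti's conjecture, completing the answer to Navarro's question.

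Our notation and our statement of a criterion of Stanley come from recent work of Peluse and Soundararajan \cite{PS26}, and we begin by recalling them. For partitions $\lambda$ and $\mu$ of $N$, write $\chi^\lambda_\mu$ for the value of the irreducible character $\chi^\lambda$ at a permutation of cycle type $\mu$. Let ${\mathcal H}_t(\lambda)$ count the hook lengths of $\lambda$ that are divisible by $t$, and put
$$
{\mathcal P}_t(\mu)=\frac 1t\sum_{t|\mu_j}\mu_j .
$$
Both quantities are at most $\lfloor N/t\rfloor$. Stanley \cite[Lemma 7.4]{Sta} showed that
\begin{equation}\label{St}
\chi^\lambda_\mu=0\qquad\text{if}\qquad {\mathcal P}_t(\mu)>{\mathcal H}_t(\lambda)\ \text{ for some }t .
\end{equation}
Such zeros are said in \cite{PS26} to be of \textit{type III}, and are counted there by comparing ${\mathcal H}_t$ with ${\mathcal P}_t$ for each $t$ in turn.

The same comparison, made for $t=p,p^2,\ldots$, governs Navarro's question. On the side of the characters, the hook length formula gives (as in Macdonald \cite{Mac})
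\begin{equation}\label{deg}
v_p(\chi^\lambda(1))=\sum_{i\ge 1}\Big(\Big\lfloor \frac N{p^i}\Big\rfloor-{\mathcal H}_{p^i}(\lambda)\Big),
\end{equation}
where $v_p$ is the $p$-adic valuation. On the side of the classes, write $N=\sum_i a_ip^i$ in base $p$. The partition $\mu$ is of \textit{$p$-adic type} if, for each $i$, the parts of $\mu$ with valuation $i$ add up to $a_ip^i$. Equivalently, ${\mathcal P}_{p^i}(\mu)=\lfloor N/p^i\rfloor$ for all $i\ge 1$. By \eqref{St} and \eqref{deg}, every class of $p$-adic type is $p$-vanishing, as Morotti observed.

\begin{conjecture}[Morotti]
If $p\ge 5$, then every $p$-vanishing class of $S_N$ is of $p$-adic type.
\end{conjecture}

Our main result establishes this, together with its analogue modulo $p$. Let $\widetilde\mu$ denote the partition obtained from $\mu$ by merging $p$ equal parts into a single part for as long as this is possible.

\begin{theorem}\label{thm:main}
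Let $p\ge 5$ be a prime, and let $\mu$ be a partition of $N$. Then $\chi^\lambda_\mu=0$ for all $\lambda$ with $p\mid\chi^\lambda(1)$ if and only if $\mu$ is of $p$-adic type. Moreover, $p\mid\chi^\lambda_\mu$ for all such $\lambda$ if and only if $\widetilde\mu$ is of $p$-adic type.
\end{theorem}

Thus these characters cannot all vanish on a class unless every one of the zeros is of type III. We deduce the theorem from the following converse to \eqref{St} for the single value $t=p$.

\begin{theorem}\label{thm:blocks}
Let $p\ge 5$ be a prime, and let $\mu$ be a partition of $N$. If ${\mathcal P}_p(\mu)<\lfloor N/p\rfloor$, then there is a partition $\lambda$ of $N$ with ${\mathcal H}_p(\lambda)<\lfloor N/p\rfloor$ and $\chi^\lambda_\mu\ne 0$.
\end{theorem}

Both theorems fail for $p=2$ and $p=3$, as the partitions $\mu=(1,1)$ and $\mu=(2,1)$ show.

The comparison in \cite{PS26} concerns typical pairs $(\lambda,\mu)$. Here it must be made for every $\mu$, and the difficulty is to rule out cancellation in the Murnaghan--Nakayama rule. We do not try to locate the partition $\lambda$ in Theorem \ref{thm:blocks}. Instead we show that, if there were none, certain class multiplication coefficients would satisfy congruences modulo $p$ or $p^2$, and we find coefficients with product formulas that violate them. Detecting blocks through class multiplication is a classical idea, used for instance by Robinson \cite{Rob}. The congruence obtained by merging $p$ equal parts is the one exploited by Peluse and Soundararajan in \cite{PS22}.

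\section{Preliminaries on blocks and class multiplication}

\noindent From now on $p\ge 5$ is a prime. For a partition $\gamma$, let $\ell(\gamma)$ be the number of parts, $m_k(\gamma)$ the number of parts equal to $k$, and $z_\gamma=\prod_k k^{m_k(\gamma)}m_k(\gamma)!$ the order of the centralizer. We call $\gamma$ \textit{regular} if no part is divisible by $p$. We say that $\gamma$ has \textit{defect zero} if $p\nmid z_\gamma$; that is, if $\gamma$ is regular and no part occurs $p$ or more times.

We use the theory of cores and quotients as in \cite[Section 2.7]{JK}. Call a partition $\lambda$ of $N$ \textit{deficient} if ${\mathcal H}_p(\lambda)<\lfloor N/p\rfloor$, or equivalently if its $p$-core has size at least $p$. If $\kappa$ is a partition of size less than $p$, let $\kappa*\nu$ denote the partition with $p$-core $\kappa$ and $p$-quotient $(\nu,\emptyset,\ldots,\emptyset)$. Then ${\mathcal H}_{pt}(\kappa*\nu)={\mathcal H}_t(\nu)$ for all $t$, so that by \eqref{deg}
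\begin{equation}\label{star}
v_p(\chi^{\kappa*\nu}(1))=v_p(\chi^\nu(1)).
\end{equation}

Let $\Lambda$ be the ring of symmetric functions with integer coefficients, with its orthonormal basis of Schur functions $s_\lambda$. Write $\psi_k$ for the $k$-th power sum, so that
$$
\psi_\mu=\prod_j\psi_{\mu_j}=\sum_\lambda\chi^\lambda_\mu s_\lambda ,
$$
and the $\psi_\mu$ are orthogonal with $\langle\psi_\mu,\psi_\mu\rangle=z_\mu$. The ring $\Lambda/p\Lambda$ is a polynomial ring in the complete symmetric functions $h_1,h_2,\ldots$, and $\psi_k$ equals $kh_k$ plus a polynomial in $h_1,\ldots,h_{k-1}$. Hence the $\psi_k$ with $p\nmid k$ are irreducible and algebraically independent in $\Lambda/p\Lambda$. On the other hand,
\begin{equation}\label{frob}
\psi_k^p\equiv\psi_{kp}\pmod p .
\end{equation}

Let $E$ be the linear map on $\Lambda$ that fixes $s_\lambda$ when $\lambda$ is deficient and annihilates it otherwise. In particular, $E$ vanishes in degrees less than $p$. Multiplication by $\psi_{kp}$ adds rim hooks of length $kp$, which does not alter the $p$-core, and so
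\begin{equation}\label{comm}
E(\psi_{kp}f)=\psi_{kp}E(f)\qquad\text{for all }f\in\Lambda .
\end{equation}

Given cycle types $\gamma$, $\rho$, $\delta$ in $S_N$, fix a permutation $\sigma$ of type $\gamma$. Let $C(\gamma,\rho,\delta)$ be the number of $g$ in the class $K_\rho$ of type $\rho$ such that $\sigma g$ has type $\delta$. We omit the parts equal to $1$ when writing $\rho$. The elements of $K_\rho$ are products of $\|\rho\|=\sum_j(\rho_j-1)$ transpositions, each of which joins two cycles or cuts a cycle in two. Thus $|\ell(\delta)-\ell(\gamma)|\le\|\rho\|$ whenever $C(\gamma,\rho,\delta)\neq 0$.

We call $\rho$ a \textit{test class} if $p$ divides $|K_\rho|$, or if $\rho=(p)$. For example, if $a$ is the least non-negative residue of $N$ modulo $p$, then $(2^b)$ is a test class when $a<2b\le N$, since its size is $\binom N{2b}\cdot 1\cdot 3\cdots(2b-1)$.

\begin{proposition}\label{prop1}
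Let $\rho$ be a test class of $S_N$.

(i) Suppose that $E(\psi_\gamma)\equiv 0\pmod p$. Then $p\mid C(\gamma,\rho,\delta)$ for every $\delta$ of defect zero (other than $\gamma$, if $\rho=(p)$), and also for every regular $\delta$ with $\ell(\delta)=\ell(\gamma)-\|\rho\|$.

(ii) Suppose that $\psi_\gamma\equiv\psi_{\gamma'}\pmod p$ and $E(\psi_\gamma-\psi_{\gamma'})\equiv 0\pmod{p^2}$. Then $C(\gamma,\rho,\delta)\equiv C(\gamma',\rho,\delta)\pmod{p^2}$ for every $\delta\ne\gamma,\gamma'$ of defect zero.
\end{proposition}

\begin{proof}
The central character values $\omega_\lambda(\rho)=|K_\rho|\chi^\lambda_\rho/\chi^\lambda(1)$ are integers. Modulo $p$ they depend only on $N$ and the $p$-core of $\lambda$, by the theorem of Brauer and Robinson \cite[Theorem 6.1.21]{JK}. If $\lambda$ is not deficient and has core $\kappa$, then it shares this core with $\lambda_0=\kappa*(\lfloor N/p\rfloor)$, whose degree is prime to $p$ by \eqref{star}. Therefore
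$$
\omega_\lambda(\rho)\equiv\omega_{\lambda_0}(\rho)\equiv|K_\rho|\pmod p .
$$
The second congruence is clear when $p$ divides $|K_\rho|$, and for $\rho=(p)$ it follows from $\chi^{\lambda_0}_\rho\equiv\chi^{\lambda_0}(1)\pmod p$.

Define $T$ in degree $N$ by $Ts_\lambda=(\omega_\lambda(\rho)-|K_\rho|)s_\lambda$. We have just seen that $Tf\equiv 0\pmod p$ whenever $E(f)\equiv 0\pmod p$. Since $\omega_\lambda(\rho)\chi^\lambda(\sigma)=\sum_{g\in K_\rho}\chi^\lambda(\sigma g)$, we also have
\begin{equation}\label{T}
T\psi_\gamma=\sum_\delta C(\gamma,\rho,\delta)\psi_\delta-|K_\rho|\psi_\gamma .
\end{equation}
Take $f=\psi_\gamma$, or $f=(\psi_\gamma-\psi_{\gamma'})/p$, and form the inner product of $Tf$ with $\psi_\delta$. This proves the first assertion of (i), and (ii).

For the second assertion of (i), use \eqref{frob} to express \eqref{T} modulo $p$ in terms of the $\psi_\delta$ with $\delta$ regular, which are linearly independent. This replaces each irregular partition by one with strictly more parts. Since $\ell(\gamma)-\|\rho\|$ is the least number of parts that can occur, the coefficient of a regular $\delta$ with this many parts is unchanged, and so it vanishes modulo $p$.
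\end{proof}

We now record the counts to which Proposition \ref{prop1} will be applied. If $\alpha$ and $\beta$ are partitions of $k$ with $\ell(\alpha)+\ell(\beta)=k+1$, then a formula of Goulden and Jackson \cite{GJ} states that a given $k$-cycle has
\begin{equation}\label{GJ}
\frac{k\,(\ell(\alpha)-1)!\,(\ell(\beta)-1)!}{\prod_j m_j(\alpha)!\,m_j(\beta)!}
\end{equation}
factorizations in $S_k$ as an element of type $\alpha$ times an element of type $\beta$. Suppose that $\delta$ arises from $\gamma$ by replacing one part $k$ with a partition $A$ of $k$ into $p$ parts. A $p$-cycle $g$ with $\sigma g$ of type $\delta$ must then lie within a single cycle of $\sigma$, necessarily of length $k$, and \eqref{GJ} gives
\begin{equation}\label{cut}
C(\gamma,(p),\delta)=m_k(\gamma)\,\frac{k\,(p-1)!}{\prod_j m_j(A)!}.
\end{equation}

Next, if $\sigma$ and $g$ generate a transitive group on $M$ points, then by the Riemann--Hurwitz formula $\sigma$, $g$ and $\sigma g$ have at most $M+2$ cycles in total. So if a $p$-cycle $g$ meets $x$ cycles of $\sigma$ and $y$ cycles of $\sigma g$, then $x+y\le p+1$. In particular,
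\begin{equation}\label{dist}
C(\gamma,(p),\delta)=0\qquad\text{if}\qquad \Delta(\gamma,\delta):=\sum_j|m_j(\gamma)-m_j(\delta)|>p+1 .
\end{equation}

Lastly, let $I_\gamma(x,y)$ be the sum of $x^{\mathrm{fix}(g)}y^{\mathrm{fix}(\sigma g)}$ over all $g$ with $g^2=(\sigma g)^2=1$, where $\mathrm{fix}$ counts fixed points. Its coefficients are the numbers $C(\gamma,\rho,\delta)$ for which $\rho$ and $\delta$ have no part exceeding $2$. Such a $g$ inverts $\sigma$. It may exchange two cycles of length $k$, in $k$ ways, which gives no fixed points. Or it may act on a cycle of length $k$ as one of $k$ reflections. These contribute $ku_k$, where $u_k=xy$ for odd $k$ and $u_k=(x^2+y^2)/2$ for even $k$. Writing $m_k=m_k(\gamma)$, we obtain
\begin{equation}\label{inv}
I_\gamma(x,y)=\prod_k\ \sum_{0\le j\le m_k/2}\frac{m_k!}{2^j\,j!\,(m_k-2j)!}\,k^{m_k-j}u_k^{m_k-2j}.
\end{equation}
Let $o$ and $e$ be the numbers of odd and of even $k$ for which $m_k$ is odd, and put
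$$
q(\gamma)=o+2\lceil e/2\rceil .
$$
If $\gamma$ has defect zero, then the homogeneous part of $I_\gamma$ of lowest degree is $(xy)^o(x^2+y^2)^e$ times a number prime to $p$. If also $e<p$, then this part contains a monomial $x^{q(\gamma)}y^{q'}$ with $q'\le q(\gamma)$ whose coefficient is prime to $p$.

\section{Classes of defect zero}

\noindent In this section we prove a strong form of Theorem \ref{thm:blocks} for classes whose centralizer has order prime to $p$.

\begin{proposition}\label{prop2}
If $\gamma$ is a partition of $N\ge p$ with defect zero, then $E(\psi_\gamma)\not\equiv 0\pmod p$.
\end{proposition}

\begin{proof}
It suffices to find $\rho$ and $\delta$ as in Proposition \ref{prop1}(i) with $p\nmid C(\gamma,\rho,\delta)$. Write $\ell=\ell(\gamma)$ and $m_k=m_k(\gamma)$, and let $a$ be the least non-negative residue of $N$ modulo $p$. At least one of the following holds:
\begin{enumerate}[(i)]
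\item $N<2p$.
\item $\ell\ge p$.
\item $\ell<p$, and some part of $\gamma$ exceeds $2p$.
\item $N\ge 2p$, $\ell<p$, and all parts of $\gamma$ are less than $2p$.
\end{enumerate}

We begin with case (i). Since $1+2+\cdots+(p-1)\ge 2p$, there are at most $p-2$ distinct parts in $\gamma$, and so $q(\gamma)<p$. Thus $I_\gamma$ contains a monomial $x^cy^d$ with $c,d<p$ whose coefficient is prime to $p$. The corresponding $\rho$ and $\delta$ have fewer than $p$ fixed points and fewer than $p$ cycles of length $2$, so both have defect zero. As $p\mid N!$, the class $\rho$ is a test class, and we are done.

\smallskip
In case (ii), suppose first that $\delta$ is obtained by merging a multiset $S$ of $r$ parts of $\gamma$, where $2\le r\le p$. An $r$-cycle counted by $C(\gamma,(r),\delta)$ must take one point from each of $r$ cycles of $\sigma$ whose lengths form $S$. Hence
$$
C(\gamma,(r),\delta)=(r-1)!\prod_k\binom{m_k}{m_k(S)}k^{m_k(S)},
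$$
which is prime to $p$. If some $p$ parts of $\gamma$ have sum prime to $p$, then we take $r=p$. If not, and $\ell=p$, then $p\mid N$. In that event $(p-1)$ is a test class and any $p-1$ parts have sum prime to $p$, so we take $r=p-1$. Either way $\delta$ is regular, with $\ell(\delta)=\ell-\|\rho\|$.

There remains the possibility that $\ell>p$ and any $p$ parts have sum divisible by $p$, so that all parts are congruent modulo $p$. Take the test class $\rho=(p-1,2)$. Form $\delta$ by merging the $p-1$ largest parts, and separately merging the next two. Then $\delta$ is regular and $\ell(\delta)=\ell-\|\rho\|$. Let $g$ be counted by $C(\gamma,\rho,\delta)$. Its two cycles meet disjoint sets of cycles of $\sigma$, since otherwise they would merge $p$ cycles into one of length divisible by $p$. The largest part of $\delta$ can arise only by merging the $p-1$ largest parts of $\gamma$, and the next largest only by merging the next two. So $C(\gamma,\rho,\delta)$ is $(p-2)!$ times a product of parts of $\gamma$ and of binomial coefficients with upper entry less than $p$. It is therefore prime to $p$.

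\smallskip
In case (iii), let $k>2p$ be a part of $\gamma$, and note that $m_1+m_2\le p-2$. Choose $j\in\{m_2,m_2+1\}$ so that $k'=k-2p+2+j$ is prime to $p$; note that $k'\ge 3$. Form $\delta$ by replacing one part $k$ with $A=(k',2^{p-1-j},1^j)$. Then $\delta$ has $m_1+j<p$ parts equal to $1$, and $m_2+p-1-j<p$ parts equal to $2$, and at most $\ell<p$ parts of any other size. So $\delta$ has defect zero, and $C(\gamma,(p),\delta)$ is prime to $p$ by \eqref{cut}.

\smallskip
We are left with case (iv). Here we take $\rho=(2^b)$ and choose $\delta$ with $\ell(\delta)=\ell+b$. Then every transposition of $g$ must cut a cycle, so that $g$ preserves each cycle of $\sigma$ and subdivides it.

List the parts of $\gamma$ as $k_1\le\cdots\le k_\ell$, and let $i_0$ be the number of them that are at most $2$. For $i_0\le i\le\ell$ put $n_i=k_1+\cdots+k_i$. Let $o_i$ and $e_i$ be the numbers of odd and even parts among $k_1,\ldots,k_i$, and put
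$$
{\mathcal D}_i=\{o_i,\ o_i+2,\ \ldots,\ o_i+2e_i\}.
$$
Given $d\in{\mathcal D}_i$, form $\delta$ by replacing $k_1,\ldots,k_i$ with $d$ parts equal to $1$ and $(n_i-d)/2$ parts equal to $2$, so that $2b=n_i+d-2i$. The retained parts $k_{i+1},\ldots,k_\ell$ are the largest parts of $\gamma$, and are at least $3$. Working downwards from the largest, we see that $g$ must leave $\ell-i$ cycles of these lengths uncut, and must act on each of the other cycles as a reflection. As in \eqref{inv}, it follows that
\begin{equation}\label{refl}
C(\gamma,(2^b),\delta)=B\binom{e_i}{(d-o_i)/2}\frac{k_1\cdots k_i}{2^{e_i}},
\end{equation}
where $B$ counts the choices of uncut cycles. Since $B$ is a binomial coefficient with upper entry less than $p$, the quantity \eqref{refl} is prime to $p$.

Let $d_i$ be the largest element of ${\mathcal D}_i$ that is less than $p$; it exists because $o_i\le\ell<p$. Put
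$$
X_i=n_i+d_i-2i,\qquad Y_i=n_i-d_i .
$$
If $X_i>a$ and $Y_i<2p$ for some $i$, then on taking $d=d_i$ we obtain a test class $\rho$ and a partition $\delta$ of defect zero, and we are done. Now either $d_i=o_i+2e_i$ or $d_i\ge p-2$, and therefore
\begin{equation}\label{di}
d_i\ge i,\quad\text{except possibly when } i=\ell=p-1\text{ and }d_i=p-2 .
\end{equation}
Further, $d_i=d_{i-1}\pm1$ if $k_i$ is odd, while $d_i=d_{i-1}$ or $d_{i-1}+2$ if $k_i$ is even.

By \eqref{di} we have $X_\ell\ge N-p>a$. Let $i\ge i_0$ be least with $X_i>a$; we may assume that $Y_i\ge 2p$. Then $i>i_0$, because $Y_{i_0}\le 2m_2<2p$. Using \eqref{di} again,
$$
Y_{i-1}\le X_{i-1}\le a\le p-1,\qquad\text{and}\qquad Y_i\le Y_{i-1}+2\lceil k_i/2\rceil .
$$
This forces $k_i>p$. On the other hand $k_1,\ldots,k_{i-1}$ are less than $p$, since each is at most $n_{i-1}-(i-2)\le X_{i-1}+1\le p$.

Thus reflecting the cycle of length $k=k_i$ would create too many $2$-cycles, and instead we cut it only in part. Put $d=d_i$ if $k$ is odd, and $d=d_{i-1}$ if $k$ is even. Form $\delta$ by replacing $k_1,\ldots,k_i$ with one part $p+1$, together with $d$ parts equal to $1$ and $Y/2$ parts equal to $2$. Here
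$$
Y=n_i-(p+1)-d,\qquad\text{and}\qquad X:=2b=Y+2(d+1-i).
$$
Since $d\ge d_{i-1}-1$, we have $Y\le Y_{i-1}+k-p\le 2p-2$. Since $i-1\le d\le d_i$, we have $X\ge Y\ge Y_i-p-1\ge p-1$. If $X=p-1$, then $Y_i=2p$ and $d_i=i-1$, so that \eqref{di} gives $N=Y_i+d_i=3p-2$ and $a=p-2$. Hence $X>a$ in all cases. This also shows that $k\neq p+1$, for otherwise $X=X_{i-1}$. So $\rho=(2^b)$ is a test class, and $\delta$ has defect zero.

It remains to evaluate $C(\gamma,\rho,\delta)$ modulo $p$. As before, cycles of lengths $k_{i+1},\ldots,k_\ell$ are left uncut. The part $p+1$ must come from the one remaining cycle of length $k$, which may be chosen in $m_k$ ways. Write $k=p+r$, and suppose that this cycle is cut into pieces $(p+1,2^{c_2},1^{c_1})$. Then $c_1+2c_2=r-1$, and the cut uses $c=c_1+c_2$ transpositions, where $1\le c\le r-1$. By \eqref{GJ} the number of such cuts is
$$
\frac{k}{c_1!\,c_2!}\prod_{k-2c<j<k-c}j .
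$$
We have $p<k-c<2p$ and $k-2c=p+1-c_1$. So this number is divisible by $p$ if $c_1\ge2$, and is prime to $p$ if $c_1\le 1$. By parity only one value $c_1\le 1$ is possible, namely $c_1=1$ for odd $k$ and $c_1=0$ for even $k$. For this value $d-c_1$ lies in ${\mathcal D}_{i-1}$. The number of ways of reflecting the first $i-1$ cycles so as to supply the other $d-c_1$ fixed points is then prime to $p$, as in \eqref{refl}. Therefore $p\nmid C(\gamma,\rho,\delta)$, and the proof is complete.
\end{proof}

\section{Classes with a part repeated $p$ times}

\noindent Proposition \ref{prop2} cannot extend to all regular classes. Indeed, if $|\gamma_0|<p$ then $E(\psi_{\gamma_0}\psi_k^p)\equiv 0\pmod p$, by \eqref{frob} and \eqref{comm}. We now show that this congruence does not persist modulo $p^2$.

\begin{proposition}\label{prop3}
Let $\gamma_0$ be a partition of $a$, where $0\le a<p$, and suppose that $p\nmid k$. Then $E(\psi_{\gamma_0}\psi_k^p)\not\equiv 0\pmod{p^2}$.
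\end{proposition}

\begin{proof}
Put $\gamma=\gamma_0\cup(k^p)$ and $\gamma'=\gamma_0\cup(kp)$, and write $m_j=m_j(\gamma_0)$, so that $m_1+2m_2\le p-1$. We have $\psi_\gamma\equiv\psi_{\gamma'}\pmod p$ and $E(\psi_{\gamma'})=0$. By Proposition \ref{prop1}(ii), it is enough to find a test class $\rho$ and a partition $\delta$ of defect zero with
\begin{equation}\label{goal}
C(\gamma,\rho,\delta)\not\equiv C(\gamma',\rho,\delta)\pmod{p^2}.
\end{equation}

Suppose first that $k\ge 3$, or that $k=2$ and $m_1\le(p-1)/2$. In these two cases take, respectively,
$$
A=\big(kp-2p+2+m_2,\ 2^{p-1-m_2},\ 1^{m_2}\big),\qquad
A=\Big(\frac{p+1}2,\ 3,\ 2^{(p-3)/2},\ 1^{(p-1)/2}\Big).
$$
Each is a regular partition of $kp$ into $p$ parts, and $\delta=\gamma_0\cup A$ has defect zero. By \eqref{cut}, $C(\gamma',(p),\delta)$ is divisible by $p$ exactly once. But $\Delta(\gamma,\delta)$ equals $2p$ in the first case and $p+3$ in the second, so that $C(\gamma,(p),\delta)=0$ by \eqref{dist}. This gives \eqref{goal}.

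\smallskip
Suppose next that $k=2$ and $m_1\ge(p+1)/2$. Put $j=(p+1)/2$ and $L=(p-1)/2$. Let
$$
A=\Big(\frac{3p+7}2,\ 2^{L-1}\Big)\ \text{ if }p\ne 7,\qquad A=(13,3,2)\ \text{ if }p=7 .
$$
This is a regular partition of $2p+j$ into $L$ parts $A_1\ge\cdots\ge A_L$. Form $\delta$ from $\gamma'$ by replacing the part $2p$, and $j$ of the parts equal to $1$, with $A$. Then $\delta$ has defect zero and $\Delta(\gamma,\delta)\ge p+3$, so that $C(\gamma,(p),\delta)=0$ once more.

Since $\Delta(\gamma',\delta)=p+1$, a $p$-cycle $g$ counted by $C(\gamma',(p),\delta)$ meets precisely the cycle of length $2p$ and $j$ fixed points. Deleting these fixed points from $g$ leaves an $L$-cycle $g_0$. It must cut the long cycle into $L$ arcs, each containing one point of $g_0$. Inserting a fixed point into $g_0$ after one of its points lengthens the corresponding arc by one. It follows that
$$
C(\gamma',(p),\delta)=\frac{2p\,(L-1)!}{\prod_i m_i(A)!}\cdot\frac{m_1!}{(m_1-j)!}\cdot
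\#\Big\{(j_1,\ldots,j_L):\ 0\le j_i<A_i,\ \sum_i j_i=j\Big\}.
$$
As $\sum_{i\ge 2}(A_i-1)\le j<A_1$, the entries $j_2,\ldots,j_L$ may be chosen freely, and the last factor is $A_2\cdots A_L$. So $C(\gamma',(p),\delta)$ is divisible by $p$ exactly once, and \eqref{goal} holds.

\smallskip
Finally suppose that $k=1$, so that $N=p+a<2p$. Write $\gamma_0=\tau\cup(1^m)$, where $\tau$ has no part equal to $1$. By \eqref{inv},
$$
I_\gamma-I_{\gamma'}=p\,I_\tau(x,y)\,D(xy),
$$
where
$$
D(u)=\frac{Q_{p+m}(u)}p-uQ_m(u),\qquad Q_n(u)=\sum_{j}\frac{n!}{2^j\,j!\,(n-2j)!}\,u^{n-2j}.
$$
As in case (i) of Proposition \ref{prop2}, a monomial $x^cy^d$ with $c,d<p$ corresponds to a test class $\rho$ and a partition $\delta$ of defect zero. It therefore suffices to find such a monomial in $I_\tau(x,y)D(xy)$ with coefficient prime to $p$.

For $i<p$ with $i\equiv p+m\pmod 2$, the coefficient of $u^i$ in $Q_{p+m}$ is divisible by $p$ exactly once. So the coefficients of $D$ in degrees less than $p$ are integers. Let $i$ be the least such degree, if there is one, in which the coefficient is prime to $p$. Considering the terms of lowest degree modulo $p$, we see that the desired monomial exists provided that $q(\tau)+i<p$.

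Let $o$ and $e$ be as in the definition of $q(\tau)$. Since $\tau$ has no part $1$, we have $q(\tau)\le|\tau|-2o$. If $m$ is odd then $i=0$, and we are done. If $m$ is even and $m+3<p$, then $i\le m+3$, because $uQ_m$ has degree $m+1$. Thus we may assume that
$$
m\text{ is even},\qquad q(\tau)+m\ge p-3,\qquad\text{and hence}\qquad |\tau|\le q(\tau)+2 .
$$
This gives $o\le 1$. If $o=1$, then $a=|\tau|+m$ is both odd and equal to $p-1$, which is impossible. So $o=0$ and $e(e+1)\le|\tau|\le 2\lceil e/2\rceil+2$, which leaves only $\tau=\emptyset$, $(2)$ and $(4)$. In these cases $a$ is $p-3$ or $p-1$, and $a=p-1$ if $\tau=(4)$.

We treat these three classes directly. Take $\lambda=(p,1^{p-3})$ if $a=p-3$, and $\lambda=(p+1,2,1^{p-4})$ if $a=p-1$. Neither has a hook length divisible by $p$, so $\lambda$ is deficient and $v_p(\chi^\lambda(1))=1$. Let $c_r$ be the sum of the $r$-th powers of the contents of the boxes of $\lambda$. For both partitions $c_1\equiv-3$ and $c_3\equiv-9\pmod p$. The central character takes the values $1$, $c_1$ and $c_3-(2N-3)c_1$ on the identity, the transpositions and the $4$-cycles respectively (see \cite{CGS}). In our cases these are congruent to $1$, $-3$ and $-24$, and so are prime to $p$. The class sizes are also prime to $p$, since $|\tau|\le a$. Thus $v_p(\chi^\lambda_\gamma)=1$, which proves the proposition.
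\end{proof}

\section{Proof of the main theorem}

\noindent Any partition $\mu$ of $N$ may be written as $p\beta\cup\gamma$, where $\gamma$ is regular and $p\beta$ denotes $\beta$ with each part multiplied by $p$. Here $|\beta|={\mathcal P}_p(\mu)$, so that ${\mathcal P}_p(\mu)<\lfloor N/p\rfloor$ exactly when $|\gamma|\ge p$. By \eqref{comm},
\begin{equation}\label{split}
E(\psi_\mu)=\psi_{p\beta}E(\psi_\gamma).
\end{equation}

We first prove Theorem \ref{thm:blocks}. Since $\Lambda$ is an integral domain, we must show that $E(\psi_\gamma)\ne 0$ for every regular $\gamma$ with $|\gamma|\ge p$. Reduce the multiplicities of $\gamma$ modulo $p$ to write
$$
\psi_\gamma=\psi_{\gamma_0}\prod_k\psi_k^{pb_k},
$$
where $\gamma_0$ has defect zero and $k$ runs over the integers with $b_k>0$. Put $F=\prod_k\psi_{kp}^{b_k}$. By \eqref{frob} and \eqref{comm} we have $E(\psi_\gamma)\equiv F\,E(\psi_{\gamma_0})\pmod p$. If $|\gamma_0|\ge p$, then this is non-zero by Proposition \ref{prop2}.

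Suppose then that $|\gamma_0|<p$ and that $E(\psi_\gamma)=0$. Write $\psi_k^p=\psi_{kp}+p\theta_k$ with $\theta_k\in\Lambda$, and let $p^s$ be the largest power of $p$ dividing all the $b_k$. Since $p$ is odd, the binomial theorem gives
$$
\psi_\gamma\equiv F\psi_{\gamma_0}+\sum_k pb_k\,\frac{F}{\psi_{kp}}\,\theta_k\psi_{\gamma_0}\pmod{p^{s+2}} .
$$
Apply $E$, which annihilates the first term, and divide by $p^{s+1}$. With $f_k=E(\theta_k\psi_{\gamma_0})$, we obtain
$$
\sum_k\frac{b_k}{p^s}\,\frac{F}{\psi_{kp}}\,f_k\equiv 0\pmod p .
$$
Fix $k$ with $p\nmid b_k/p^s$, and work in the unique factorization domain $\Lambda/p\Lambda$. The irreducible element $\psi_k$ divides $F/\psi_{kp}$ exactly $p(b_k-1)$ times, and divides every other term of the sum at least $pb_k$ times. Therefore $f_k\equiv\psi_{kp}f\pmod p$ for some $f$ that is homogeneous of degree $|\gamma_0|<p$. But then
$$
f_k=E(f_k)\equiv\psi_{kp}E(f)=0\pmod p,
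$$
so that $E(\psi_{\gamma_0}\psi_k^p)=pf_k\equiv 0\pmod{p^2}$. This contradicts Proposition \ref{prop3}, and Theorem \ref{thm:blocks} follows.

\smallskip
We turn now to Theorem \ref{thm:main}. We saw in the introduction that classes of $p$-adic type are $p$-vanishing. We prove the converse by induction on $N$, the case $N<p$ being trivial.

Let $\mu=p\beta\cup\gamma$ be $p$-vanishing. Deficient partitions have degree divisible by $p$, by \eqref{deg}. So Theorem \ref{thm:blocks} shows that $|\beta|=\lfloor N/p\rfloor$ and $|\gamma|<p$. Let $\kappa$ be the partition of $|\gamma|$ that labels the trivial character. We claim that for every partition $\nu$ of $|\beta|$,
\begin{equation}\label{quot}
\chi^{\kappa*\nu}_\mu=\pm\chi^\nu_\beta .
\end{equation}
To see this, apply the Murnaghan--Nakayama rule to the parts of $p\beta$. Rim hooks of length $pk$ in $\kappa*\nu$ correspond to rim hooks of length $k$ in $\nu$, and every complete sequence of removals ends at $\kappa$. On the abacus with $p$ runners, corresponding leg lengths differ by the number of beads jumped over on the other runners. Those beads never move, so the total difference is the same for all complete sequences. This proves \eqref{quot}.

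By \eqref{star} and \eqref{quot}, the class $\beta$ is $p$-vanishing, and hence of $p$-adic type by induction. Therefore
$$
{\mathcal P}_{p^{i+1}}(\mu)={\mathcal P}_{p^i}(\beta)=\Big\lfloor\frac N{p^{i+1}}\Big\rfloor\qquad\text{for all }i\ge 0,
$$
and $\mu$ is of $p$-adic type.

Lastly we prove the assertion modulo $p$. By \eqref{frob} we have $\chi^\lambda_\mu\equiv\chi^\lambda_{\widetilde\mu}\pmod p$ for all $\lambda$. This gives the sufficiency, and for the necessity it allows us to assume that no part of $\mu=p\beta\cup\gamma$ occurs $p$ or more times. Then $\gamma$ has defect zero. If $p\mid\chi^\lambda_\mu$ whenever $p\mid\chi^\lambda(1)$, then \eqref{split} gives $E(\psi_\gamma)\equiv0\pmod p$, and so $|\gamma|<p$ by Proposition \ref{prop2}. Now \eqref{star} and \eqref{quot} show that $\beta$ satisfies the same hypotheses as $\mu$. By induction $\beta$ is of $p$-adic type, and hence so is $\mu$. This completes the proof of Theorem \ref{thm:main}.

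\end{document}
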